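\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Cancellation for complete intersection liaison classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C40, 13D10, 14M06}

\begin{abstract}
We prove that adjoining variables never merges two CI-liaison classes of Cohen-Macaulay ideals. Let $R$ be a complete local Gorenstein ring with algebraically closed residue field of characteristic zero. If $(I,x)$ and $(J,x)$ lie in the same liaison class of $R[[x]]$, then $I$ and $J$ lie in the same liaison class of $R$. This extends a theorem of Huneke and Ulrich from the class of a complete intersection to every class, and shows that liaison of algebras does not depend on the embedding. The main step is a moving lemma: two non-licci ideals in the same class are always joined by general links. It rests on a module-valued liaison invariant, a quotient of the normal module.
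\end{abstract}

\maketitle

\section{Introduction}

A complete intersection $\fa$ in a local Gorenstein ring links the proper ideals $I$ and $J$ when $\fa:I=J$ and $\fa:J=I$. The ideals that can be reached from $I$ by finitely many links form its {\em linkage class}, or {\em CI-liaison class}, and we write $I\sim J$ for the resulting equivalence relation. In each codimension the complete intersections lie in a single class, whose members are called {\em licci}. If $x$ is a new variable, then every link from $I$ to $J$ gives a link from $(I,x)$ to $(J,x)$. However, the ideal $(I,x)$ has many other links, and a sequence of links that starts from it may pass through ideals containing no element of order one. This leads to a cancellation problem: does $(I,x)\sim(J,x)$ force $I\sim J$? In geometric terms, can two singularities become linked merely because the ambient space is enlarged?

The answer is known for the licci class. Huneke and Ulrich proved that the licci property descends along flat local extensions \cite[2.12]{AL} and is detected by hypersurface sections \cite[2.3]{HU}; see also the recent specialization theorem \cite[2.5]{HPU}. These arguments use the fact that the universal links of a licci ideal eventually reach a complete intersection, which has no counterpart in the other classes. For those classes, Johnson and Mantero \cite{JM} computed the sum $\int I$ of all ideals linked to $I$ under hypersurface sections. Their formula separates $(I,x)$ from $(J,x)$ when $\int I\neq\int J$, but distinct classes can have the same sum. We have not found the problem for arbitrary classes stated or solved in the literature.

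In this paper we solve it for all Cohen-Macaulay ideals, of any dimension and codimension, in a complete local Gorenstein ring with algebraically closed residue field of characteristic zero. The variable may be replaced by any regular sequence in new variables (Theorem~\ref{main}). Thus the liaison classes of codimension $c$ embed into those of every larger codimension (Corollary~\ref{inject}). We also find exactly when $(I,x-a)\sim(J,x-b)$ (Corollary~\ref{graphs}), and we show that two algebras that can be linked in some power series ring can be linked in the smallest one that presents both with positive codimension (Corollary~\ref{embed}).

The idea is to move a sequence of links into general position while holding both of its ends fixed (Theorem~\ref{meet}). The closest earlier result of this kind is the theorem of Rao \cite{Rao} and Schwartau \cite{Sch} that algebraic links between generic complete intersections can be replaced by geometric ones. It is easy to perturb the links, but doing so moves the last ideal. To bring it back we introduce the module $W(I)$ of all first order deformations of $I$ that can be undone by linking. The quotient of the normal module by $W(I)$ is a liaison invariant, and it does not acquire torsion when a parameter is adjoined. As a result, the displacement of the last ideal can be corrected one order at a time.

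Three ingredients come from earlier work. The transfer of deformations across a link goes back to Peskine and Szpiro \cite{PS}, Buchweitz \cite{B} and Kleppe \cite{K}. We control $W(I)$ by the generic links of Huneke and Ulrich \cite{SOL}, using a density argument that was applied to ideals in \cite{PU} and \cite{JM}. Finally, collecting tangent vectors from all possible paths is modeled on the proof of the orbit theorem in control theory \cite{Su}.

The same problem is of interest for Gorenstein liaison. Migliore and Nagel \cite{MN} showed that a generically Gorenstein ACM subscheme of $\mathbb P^n$ can be Gorenstein linked to a complete intersection inside $\mathbb P^{n+1}$, so in that theory one extra variable is a powerful tool. Our theorem shows that for CI-liaison of local rings it gains nothing. We do not treat positive characteristic, ideals that are not Cohen-Macaulay, or the variant in which all links must be homogeneous.

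\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero, $(R,m)$ is a complete local Gorenstein ring with coefficient field $k$, and $t$ is a variable. The letter $T$ stands for an arbitrary local Gorenstein ring. Cohen-Macaulay (CM) ideals are understood to be proper and of positive codimension.

If $I\subseteq T$ is CM of codimension $c$ and $\fa\subsetneq I$ is generated by a regular sequence of length $c$, then $\fa:I$ is CM and is linked to $I$ by $\fa$ \cite{PS}. Since we will vary the regular sequences, we record them in the notation.

\begin{define}
A {\em chain} of length $e$ from a CM ideal $I=I_0$ of codimension $c$ is a list $\gamma=(\ul a_1,\dots,\ul a_e)$ of regular sequences of length $c$ such that $(\ul a_i)\subsetneq I_{i-1}$, where $I_i=(\ul a_i):I_{i-1}$. We call $I_e$ the {\em end} of $\gamma$. We write $\gamma^{-1}$ for the reversed chain, and $\gamma\delta$ for $\gamma$ followed by a chain $\delta$ from $I_e$.
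\end{define}

When $I$ is not licci, no $I_i$ is a complete intersection. The inclusions are then automatically strict, and every chain can be prolonged.

Let $\ul s$ be a $T$-regular sequence. A CM ideal $\wt I\subseteq T$ is a {\em deformation} of $I\subseteq T/(\ul s)$ if $\ul s$ is regular on $T/\wt I$ and $I$ is the image of $\wt I$. In this case $\wt I\cap(\ul s)=\ul s\wt I$. A chain in $T$ is a deformation of a chain in $T/(\ul s)$ if its sequences lift the given sequences and its ideals deform the given ideals. The next lemma is standard (cf. \cite[2.12]{DCG}). It shows that once the first ideal has been deformed, a deformation of the whole chain is obtained by lifting the sequences one after another.

\begin{lem}\label{deform}
Let $\wt I$ be a deformation of $I$, and let $J$ be linked to $I$ by the regular sequence $\ul a$. If $\wt{\ul a}\subseteq\wt I$ lifts $\ul a$, then $(\wt{\ul a})$ and $(\wt{\ul a}):\wt I$ are deformations of $(\ul a)$ and $J$.
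\end{lem}

\begin{proof}
The sequence $\ul s,\wt{\ul a}$ is regular, so $B=T/(\wt{\ul a})$ is Gorenstein and $\ul s$ is regular on every maximal CM $B$-module. This applies to the quotient of $T$ by $(\wt{\ul a}):\wt I$. Since $T/\wt I$ is a maximal CM $B$-module, the formation of $\Hom_B(T/\wt I,B)$ commutes with reduction modulo $\ul s$. Hence $(\wt{\ul a}):\wt I$ maps onto $J$.
\end{proof}

Following \cite{JM}, we let $\int I$ denote the sum of the ideals in the linkage class of $I$ if $I$ is not licci, and the unit ideal otherwise. In particular, $\int I$ is proper exactly when $I$ is not licci.

\begin{thm}[{\cite[2.6(d), 3.2]{JM}}]\label{JM}
Let $I$ be a CM $R$-ideal, let $S$ be a flat local Gorenstein extension of $R$, and let $\ul h\subseteq S$ be a sequence that is regular on $S$ and on $S/IS$. Then
$$\int\big(IS+(\ul h)\big)=\Big(\int I\Big)S+(\ul h).$$
\end{thm}

We will also use the following form of strong approximation.

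\begin{thm}[\cite{PP}]\label{approx}
A finite system of polynomial equations over $R$ that has a solution in $R/m^n$ for every $n$ has a solution in $R$.
\end{thm}

Let $X$ be a set of $M$ variables. We say that a statement holds for {\em general} $A\in R^M$ if there is a dense open subset of $k^M$ such that it holds whenever the image of $A$ lies in that subset.

\begin{lem}\label{open}
Let $\ul b$ be a sequence in $R[X]$ such that $\ul b(A_0)$ is an $R$-regular sequence for some $A_0\in R^M$. Then for general $A$, the sequence $\ul b(A)$ is regular or generates the unit ideal.
\end{lem}

\begin{proof}
Let $u$ be the length of $\ul b$ and let $d=\dim R$. The sequence $X-A_0,\ul b$ is regular locally at $(m,X-A_0)$. Hence $\ul b$ is regular or generates the unit ideal in the $d$-dimensional ring $R[X]_{mR[X]}$. So there are a sequence $\ul p$ of $d-u$ elements of $mR[X]$, a polynomial $D\notin mR[X]$ and an integer $n$ with $Dm^n\subseteq(\ul b,\ul p)$. If $D(A)$ is a unit, then $m^n\subseteq(\ul b(A),\ul p(A))$. Thus $\ul b(A)$ is part of a system of parameters unless it contains a unit.
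\end{proof}

Now let $I$ be a non-licci CM $R$-ideal of codimension $c$, and fix $e\ge1$. We recall the generic links of \cite{SOL}. Set $L_0=I$. Given the ideal $L_{i-1}$ of $R[X^{(1)},\dots,X^{(i-1)}]$, choose a column $\ul f_{i-1}$ of generators and a matrix $X^{(i)}$ of new variables with $c$ rows, and set
$$\ul g_i=X^{(i)}\ul f_{i-1},\qquad L_i=(\ul g_i):L_{i-1}.$$
We regard all these ideals in $R[X]$, where $X$ is the set of all $M$ entries of $X^{(1)},\dots,X^{(e)}$. For a vector $A$ of length $M$ over an $R$-algebra, $L_i(A)$ is the ideal generated by the image of $L_i$ under $X\mapsto A$.

\begin{lem}\label{generic}
Let $T$ be $R$ or $R[[t]]$, with maximal ideal $m_T$.
\begin{enumerate}
\item[(a)] Let $A\in T^M$, and assume that each $\ul g_i(A)$ is regular or generates the unit ideal. Then $\gamma_A=(\ul g_1(A),\dots,\ul g_e(A))$ is a chain from $IT$ with ideals $L_i(A)$. In $T[X]_{(m_T,X-A)}$, the list $(\ul g_1,\dots,\ul g_e)$ is a chain deforming $\gamma_A$.
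\item[(b)] Every chain of length $e$ from $IT$ has the form $\gamma_A$. If $T=R[[t]]$ and the chain deforms $\gamma_{A_0}$, then $A$ can be chosen to lift $A_0$.
\item[(c)] The chain $\gamma_A$ is defined for general $A\in R^M$, and the polynomials in $\ul g_i$ have their coefficients in $\int I$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $IT$ is not licci by Theorem~\ref{JM}. For (a), suppose inductively that $L_{i-1}$, extended to $T[X]_{(m_T,X-A)}$, is a deformation of $L_{i-1}(A)$ with respect to $X-A$, and that $L_{i-1}(A)\sim IT$. Then $\ul g_i(A)$ lies in a proper ideal, so it is regular. Since ideal quotients commute with flat extension, Lemma~\ref{deform} gives the same statements for $L_i$.

For (b), choose the blocks of $A$ in order. The $i$-th sequence of the chain lies in $L_{i-1}(A)$, which depends only on the earlier blocks, so it can be written as $A^{(i)}\ul f_{i-1}(A)$. In the second case it differs from $A_0^{(i)}\ul f_{i-1}(A)$ by elements of $L_{i-1}(A)\cap(t)=tL_{i-1}(A)$, so we may take $A^{(i)}\equiv A_0^{(i)}$ modulo $t$.

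The first part of (c) follows from (a), (b) and Lemma~\ref{open}. Therefore the entries of $\ul g_i$, viewed as polynomials with coefficients in the $k$-vector space $R/\int I$, vanish on a dense subset of $k^M$. Hence they are zero.
\end{proof}

\section{Liaison and the normal module}

For an ideal $I\subseteq T$, let $N(I)=\Hom_T(I,T/I)$ be the normal module. Suppose that the CM ideals $I$ and $J$ are linked by $\fa$. We call $\varphi\in N(I)$, $\alpha\in N(\fa)$ and $\psi\in N(J)$ {\em compatible} if they satisfy the Leibniz rule
\begin{equation}\label{leibniz}
\alpha(fg)=\varphi(f)g+f\psi(g)\quad\text{in }T/\fa,\qquad\text{for all }f\in I,\ g\in J.
\end{equation}
All three terms are well defined because $IJ\subseteq\fa$. The condition is symmetric in $I$ and $J$.

\begin{lem}\label{compat}
Given $\varphi$ and $\alpha$, a compatible $\psi$ exists if and only if $\alpha(a)\equiv\varphi(a)$ modulo $I$ for all $a\in\fa$, and it is then unique. Every $\varphi\in N(I)$ belongs to a compatible triple.
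\end{lem}

\begin{proof}
For $f=a\in\fa$, equation \eqref{leibniz} says that $\alpha(a)-\varphi(a)$ multiplies $J$ into $\fa$. As $\fa:J=I$, the condition is necessary. Conversely, assume that it holds, and fix $g\in J$. The map $f\mapsto\alpha(fg)-\varphi(f)g$ induces a homomorphism $I/\fa\to T/\fa$. Since $\Ext^1_{T/\fa}(T/I,T/\fa)=0$, it is multiplication by an element $\psi(g)$, which is unique modulo $\fa:I=J$. By uniqueness $\psi$ is linear. Finally, $\fa/\fa^2$ is free over $T/\fa$, so the restriction of any $\varphi$ to $\fa$ lifts to some $\alpha$.
\end{proof}

\begin{define}
Let $\gamma=(\ul a_1,\dots,\ul a_e)$ be a chain with ideals $I_0,\dots,I_e$. We let $\Lambda(\gamma)\subseteq N(I_0)\oplus N(I_e)$ be the module of pairs $(\varphi_0,\varphi_e)$ that extend to families $\varphi_i\in N(I_i)$ and $\alpha_i\in N((\ul a_i))$ in which every triple $\varphi_{i-1},\alpha_i,\varphi_i$ is compatible. We set
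$$W(\gamma)=\{\varphi\in N(I_0)\mid(\varphi,0)\in\Lambda(\gamma)\}.$$
For a non-licci CM ideal $I$, we define $W(I)\subseteq N(I)$ to be the sum of the modules $W(\gamma)$ over all chains $\gamma$ from $I$. A chain from $I$ is {\em full} if $W(\gamma)=W(I)$.
\end{define}

By Lemma~\ref{compat}, $\Lambda(\gamma)$ projects onto both summands. As relations, $\Lambda(\gamma^{-1})$ is the transpose of $\Lambda(\gamma)$, and $\Lambda(\gamma\delta)$ is the composite of $\Lambda(\gamma)$ and $\Lambda(\delta)$. In particular $W(\gamma)\subseteq W(\gamma\delta)$.

\begin{prop}\label{invariant}
Let $I$ be a non-licci CM $R$-ideal.
\begin{enumerate}
\item[(a)] There are full chains from $I$ of every sufficiently large length.
\item[(b)] Let $\gamma$ be a chain from $I$ to $J$, and let $(\varphi,\psi)\in\Lambda(\gamma)$. Then $\varphi\in W(I)$ if and only if $\psi\in W(J)$. Hence $N(I)/W(I)\cong N(J)/W(J)$.
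\end{enumerate}
\end{prop}

\begin{proof}
If $\gamma$ and $\delta$ are chains from $I$, then $\Lambda(\gamma\gamma^{-1})$ contains the diagonal, so $W(\gamma)+W(\delta)\subseteq W(\gamma\gamma^{-1}\delta)$. Since $N(I)$ is Noetherian, some chain is full, and it remains full when prolonged. This proves (a). For (b), let $\delta$ be a full chain from $J$. If $\psi\in W(J)=W(\delta)$, then $\varphi\in W(\gamma\delta)\subseteq W(I)$. The converse holds by symmetry.
\end{proof}

If $\wt I$ is a deformation of $I$ with respect to $\ul s$, then $\wt I/\ul s\wt I\cong I$, so there is a reduction map $N(\wt I)\to N(I)$.

\begin{lem}\label{special}
If $\wt\gamma$ is a deformation of the chain $\gamma$, then reduction maps $\Lambda(\wt\gamma)$ into $\Lambda(\gamma)$ and maps $W(\wt\gamma)$ onto $W(\gamma)$.
\end{lem}

\begin{proof}
Reduction preserves \eqref{leibniz}, so only the surjectivity needs proof. Take a compatible family $\varphi_i,\alpha_i$ along $\gamma$ with $\varphi_e=0$. We lift it backwards, starting from $\wt\varphi_e=0$. Suppose that $\wt\varphi_i$ lifts $\varphi_i$. Let $\wt a$ be an entry of $\wt{\ul a}_i$, with image $a$. By Lemma~\ref{compat}, the classes $\wt\varphi_i(\wt a)\in T/\wt I_i$ and $\alpha_i(a)\in T/(\wt{\ul a}_i,\ul s)$ agree modulo $\wt I_i+(\ul s)$, so they have a common representative in $T$. These representatives define $\wt\alpha_i\in N((\wt{\ul a}_i))$, which lifts $\alpha_i$ and is congruent to $\wt\varphi_i$ modulo $\wt I_i$. Lemma~\ref{compat} now gives a compatible $\wt\varphi_{i-1}$, and it reduces to $\varphi_{i-1}$ by uniqueness.
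\end{proof}

We next show that adjoining a parameter produces nothing new in $W(I)$. By flatness we may identify $N(IR[[t]])$ with $N(I)\otimes_RR[[t]]$.

\begin{thm}\label{base}
Let $I$ be a non-licci CM $R$-ideal.
\begin{enumerate}
\item[(a)] Every chain $\gamma$ from $IR[[t]]$ satisfies $W(\gamma)\subseteq W(I)\otimes_RR[[t]]$.
\item[(b)] If $e$ is sufficiently large, then the chain $\gamma_A$ of length $e$ from $I$ is full for general $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $e$. Since $L_{i-1}L_i\subseteq(\ul g_i)$, the equations \eqref{leibniz} make sense for the generic links over $R[X]$. Let $\mathcal W\subseteq N(I)[X]$ consist of the first terms $\varphi_0$ of the compatible families with $\varphi_e=0$. It suffices to impose \eqref{leibniz} on generators $f$ and $g$. So $\mathcal W$ is a projection of the kernel of a linear map between finitely generated modules, and its formation commutes with flat base change. By Lemma~\ref{generic}(a) and Lemma~\ref{special}, for $T=R$ or $R[[t]]$ and any chain $\gamma_A$ over $T$ we have
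\begin{equation}\label{span}
W(\gamma_A)=\sum_{w\in\mathcal W}T\,w(A).
\end{equation}

In particular, if $w\in\mathcal W$, then $w(A)\in W(I)$ for all $A$ in a dense subset of $k^M$. A polynomial with coefficients in the $k$-vector space $N(I)/W(I)$ that vanishes on such a set is zero. Therefore $\mathcal W\subseteq W(I)[X]$. Part (a) now follows from \eqref{span} and Lemma~\ref{generic}(b).

For large $e$, Proposition~\ref{invariant}(a) provides a full chain $\gamma_{A_0}$. Choose $w_1,\dots,w_p\in\mathcal W$ whose values at $A_0$ generate $W(I)$. Since the $w_j$ have coefficients in $W(I)$, the condition that their values at $A$ span $W(I)/mW(I)$ is a nonempty open condition on the image of $A$ in $k^M$. Nakayama's lemma gives (b).
\end{proof}

\section{Liaison by general links}

In this section $T=R[[t]]$, and deformations of $R$-ideals are taken in $T$ with respect to $t$. Two deformations {\em agree to order $n$} if they have the same image in $T/(t^n)$. We first recall how their difference in the next order is measured.

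\begin{lem}\label{diff}
Let $n\ge1$, and let $K'$ and $K''$ be deformations of a CM $R$-ideal $K$ that agree to order $n$. For $g\in K$, choose a lift $g'\in K'$ and an element $u\in T$ with $g'+t^nu\in K''$. Then $g\mapsto u(0)$ defines an element $d_n(K',K'')\in N(K)$, with the following properties.
\begin{enumerate}
\item[(a)] If $K'''$ also agrees with $K'$ to order $n$, then
$$d_n(K',K''')=d_n(K',K'')+d_n(K'',K''').$$
\item[(b)] If $d_n(K',K'')=0$, then $K'$ and $K''$ agree to order $n+1$.
\item[(c)] Let $K$ and $L$ be linked by $\fa$, and let $\fa'\subseteq K'$ and $\fa''\subseteq K''$ be deformations of $\fa$ that agree to order $n$. Then $L'=\fa':K'$ and $L''=\fa'':K''$ agree to order $n$, and $d_n(K',K'')$, $d_n(\fa',\fa'')$, $d_n(L',L'')$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
To see that the map is well defined, we must show that $u(0)\in K$ when $g=0$. In that case $g'=tg_1$ with $g_1\in K'$, and $g_1+t^{n-1}u\in K''\subseteq K'+(t^n)$. As $t$ is regular on $T/K'$, we get $u\in K'+(t)$, as needed. Linearity and (a) follow from the definition.

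If $d_n(K',K'')=0$, then always $u\in K''+(t)$, so $K'\subseteq K''+(t^{n+1})$. By symmetry we obtain (b). The first assertion of (c) is Lemma~\ref{deform} applied with $\ul s=t^n$. For the second, take $f'\in K'$ and $g'\in L'$ with $f'+t^nu\in K''$ and $g'+t^nv\in L''$. Then $f'g'\in\fa'$ and
$$f'g'+t^n(ug'+f'v+t^nuv)\in\fa'',$$
which yields \eqref{leibniz}.
\end{proof}

The next result says that a full chain can follow any motion of its end that is produced by varying links from a fixed ideal. It is the only place where the characteristic matters.

\begin{prop}\label{lift}
Let $I$ and $J$ be non-licci CM $R$-ideals. Let $\gamma$ be a chain from $I$, let $\delta$ be a full chain from $J$, and assume that they have the same end. Then for every deformation $\wt\gamma$ of $\gamma$ starting from $IT$, there is a deformation of $\delta$ that starts from $JT$ and has the same end as $\wt\gamma$.
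\end{prop}

\begin{proof}
Write $\delta=(\ul b_1,\dots,\ul b_r)$, with ideals $J=J_0,\dots,J_r$, and let $\wt J_r$ be the end of $\wt\gamma$. Applying Lemma~\ref{deform} backwards from $\wt J_r$, we find a deformation $\wt\delta=(\wt{\ul b}_1,\dots,\wt{\ul b}_r)$ of $\delta$ with ideals $\wt J_0,\dots,\wt J_r$. The ideal $\wt J_0$ agrees with $JT$ to order $1$. Suppose that it agrees with $JT$ to order $n\ge1$. We will change the sequences by multiples of $t^n$, keeping $\wt J_r$ fixed, so as to reach agreement to order $n+1$. Set $\theta=d_n(JT,\wt J_0)$.

We first show that $\theta\in W(J)$. For any $T$-ideal $K$, the derivation $\partial/\partial t$ induces an element $\kappa(K)\in N(K)$. By the product rule, these elements are compatible along every link, and $\kappa(IT)=0$. Hence, for the chain $\wt\epsilon=\wt\gamma\,\wt\delta^{-1}$ from $IT$ to $\wt J_0$,
\begin{equation}\label{ks}
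\big(0,\kappa(\wt J_0)\big)\in\Lambda(\wt\epsilon).
\end{equation}
By Nakayama's lemma, $\wt J_0$ is generated by elements $g+t^nu$ with $g\in J$. The derivative of such an element is $t^{n-1}(nu+t\,\partial u/\partial t)$. Since $n$ is a unit and $t$ is regular on $T/\wt J_0$, it follows that
$$\kappa(\wt J_0)=nt^{n-1}\wt\theta$$
for some $\wt\theta\in N(\wt J_0)$ that reduces to $\theta$.

Choose $\wt\varphi\in N(IT)$ with $(\wt\varphi,\wt\theta)\in\Lambda(\wt\epsilon)$. Multiplying by $nt^{n-1}$ and subtracting \eqref{ks}, we find $nt^{n-1}\wt\varphi\in W(\wt\epsilon)$. This module lies in $W(I)\otimes_RT$ by Theorem~\ref{base}(a). But $t$ is regular on $(N(I)/W(I))\otimes_RT$, so $\wt\varphi\in W(I)\otimes_RT$. Reducing modulo $t$ gives a pair $(\varphi,\theta)\in\Lambda(\gamma\delta^{-1})$ with $\varphi\in W(I)$. Thus $\theta\in W(J)$ by Proposition~\ref{invariant}(b).

We now make the correction. Since $\delta$ is full, there is a compatible family $\psi_i\in N(J_i)$, $\alpha_i\in N((\ul b_i))$ with $\psi_0=-\theta$ and $\psi_r=0$. By descending induction we construct deformations $J_i'$ of $J_i$ that agree with $\wt J_i$ to order $n$ and satisfy $d_n(\wt J_i,J_i')=\psi_i$. Put $J_r'=\wt J_r$, and suppose that $J_i'$ is given.

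For each entry $\wt b$ of $\wt{\ul b}_i$, with image $b$ in $R$, there is $u\in T$ such that $\wt b+t^nu\in J_i'$ and $u(0)$ represents $\psi_i(b)$. By Lemma~\ref{compat}, $\psi_i(b)\equiv\alpha_i(b)$ modulo $J_i$. So after adding an element of $J_i'$ to $u$, we may assume that $u(0)$ represents $\alpha_i(b)$. The elements $\wt b+t^nu$ form a sequence $\ul b_i'\subseteq J_i'$ with $d_n((\wt{\ul b}_i),(\ul b_i'))=\alpha_i$. Set $J_{i-1}'=(\ul b_i'):J_i'$. Lemma~\ref{diff}(c) and the uniqueness in Lemma~\ref{compat} give $d_n(\wt J_{i-1},J_{i-1}')=\psi_{i-1}$. At the last step,
$$d_n(JT,J_0')=\theta+\psi_0=0,$$
so $J_0'$ agrees with $JT$ to order $n+1$.

Repeating this for $n=1,2,\dots$, we obtain sequences that converge $t$-adically to sequences $\ul b_i^\infty$. Put $J_r^\infty=\wt J_r$. Suppose that $J_i^\infty$ is a deformation of $J_i$ that agrees to order $n$ with the $i$-th ideal of the $n$-th chain, for every $n$. Then
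$$\ul b_i^\infty\subseteq\bigcap_n\big(J_i^\infty+(t^n)\big)=J_i^\infty,$$
and by Lemma~\ref{diff}(c) the link $J_{i-1}^\infty=(\ul b_i^\infty):J_i^\infty$ has the corresponding property. So the limit is a chain deforming $\delta$. Its first ideal agrees with $JT$ to every order, and therefore equals $JT$.
\end{proof}

We can now prove the moving lemma.

\begin{thm}[Moving Lemma]\label{meet}
Let $I$ and $J$ be non-licci CM $R$-ideals joined by a chain of length $\ell$, and let $r$ be sufficiently large. Parametrize the chains of length $\ell+r$ from $I$ as $\gamma_A$ with $A\in R^M$, and the chains of length $r$ from $J$ as $\delta_B$ with $B\in R^{M'}$, as in Lemma~\ref{generic}. Then for any dense open subsets $U\subseteq k^M$ and $U'\subseteq k^{M'}$, there are $A$ and $B$ with images in $U$ and $U'$ such that $\gamma_A$ and $\delta_B$ have the same end.
\end{thm}

\begin{proof}
By Lemma~\ref{generic}(c) and Theorem~\ref{base}(b), we may shrink $U$ and $U'$ so that all the corresponding chains are defined and all the $\delta_B$ are full. We may also assume that $U$ and $U'$ are the nonvanishing sets of polynomials $D$ and $D'$ over $k$. Let $\ul f$ and $\ul f'$ be columns of generators of the last generic links of $I$ and $J$. We have to solve the polynomial system
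\begin{equation}\label{system}
\ul f(A)=C\,\ul f'(B),\qquad\ul f'(B)=C'\,\ul f(A),\qquad z\,D(A)D'(B)=1
\end{equation}
over $R$, in the unknowns $A$, $B$, $z$ and the matrices $C$, $C'$.

Pick $B_0\in U'$ and $A_1\in U$. The given chain from $I$ to $J$, followed by $\delta_{B_0}$, has the form $\gamma_{A_0}$. Set
$$A=A_0+t(A_1-A_0)\in T^M.$$
The sequences $\ul g_i(A)$ lift regular sequences, so they are regular, and $\gamma_A$ is a deformation of $\gamma_{A_0}$ starting from $IT$. By Proposition~\ref{lift}, there is a deformation of $\delta_{B_0}$ from $JT$ with the same end. By Lemma~\ref{generic}(b), it is $\delta_B$ for some $B\in T^{M'}$ lifting $B_0$. Thus the first two equations of \eqref{system} have a solution over $T$.

The element $D'(B)$ is a unit. The image of $D(A)$ in $k[[t]]$ is a polynomial that does not vanish at $t=1$, so it is nonzero. Consequently, for every $n$, the whole system \eqref{system} has a solution in
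$$(T/m^nT)[1/t]=(R/m^n)\otimes_kk((t)).$$
In terms of a $k$-basis of $R/m^n$, this is a solution in $k((t))$ of a finite polynomial system over $k$. By the Nullstellensatz there is a solution in $k$. Hence \eqref{system} is solvable in $R/m^n$ for every $n$, and Theorem~\ref{approx} completes the proof.
\end{proof}

\section{Liaison and cancellation}

Let $S=R[[\ul x]]$, where $\ul x=x_1,\dots,x_s$ are variables. This ring again satisfies our standing assumptions. We call a sequence $\ul h=h_1,\dots,h_q$ in $S$, possibly empty, {\em relatively regular} if its image in $S/mS=k[[\ul x]]$ is a regular sequence. By the local flatness criterion, $S/(\ul h)$ is then flat over $R$, and $\ul h$ is regular on $S/KS$ for every proper $R$-ideal $K$. We write $(K,\ul h)$ for $KS+(\ul h)$. If the CM $R$-ideals $K$ and $L$ are linked by $\fa$, then by flatness $(K,\ul h)$ and $(L,\ul h)$ are linked by $(\fa,\ul h)$.

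\begin{thm}[Cancellation]\label{main}
Let $I$ and $J$ be CM $R$-ideals of codimension $c$. Let $\ul h$ and $\ul h'$ be relatively regular sequences of length $q\ge0$ in $S$, with $\ul h'\subseteq(\ul x)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $(I,\ul h)\sim(J,\ul h')$ in $S$.
\item[(b)] $I\sim J$ in $R$, and $(\int I,\ul h)=(\int I,\ul h')$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b). If $I$ is licci, then both ideals in (a) are licci of the same codimension, and we are done. Otherwise $\int I\subseteq m$. Write $\ul h'=E\ul h+\ul b$, where $E$ is a square matrix and $\ul b$ has entries in $(\int I)S$. The images of $\ul h$ and $\ul h'$ minimally generate the same ideal of $k[[\ul x]]$, so $E$ is invertible and we may assume $\ul h'=\ul h+\ul b$. The vector $\ul b$ is a finite sum of vectors $\ul v$, each with entries in $KS$ for some $K\sim I$. For one such vector,
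$$(I,\ul h)\sim(K,\ul h)=(K,\ul h+\ul v)\sim(I,\ul h+\ul v).$$
Adding the summands one at a time gives $(I,\ul h)\sim(I,\ul h')\sim(J,\ul h')$.

Now assume (a). By Theorem~\ref{JM}, we have $(\int I,\ul h)=(\int J,\ul h')$. Call this ideal $C$. It remains to show that $I\sim J$. If $C=S$, then $I$ and $J$ are both licci. So we may assume that $C$ is proper, and then none of the ideals under consideration is licci.

We first find a chain of a special form between $(I,\ul h)$ and $(J,\ul h')$. The image $\mathfrak h$ of $C$ in $k[[\ul x]]$ is generated by the image of either $\ul h$ or $\ul h'$. Let $V=\mathfrak h/\ul x\mathfrak h$, a vector space of dimension $q$. The natural map $C\to V$ vanishes on $(\int I)S$. Every ideal in the class of $(I,\ul h)$ lies in $C$. Call a link in this class {\em transversal} if its regular sequence spans $V$.

If an ideal of the class maps onto $V$, then $c+q$ general $k$-linear combinations of its generators define a transversal link, and the linked ideal again maps onto $V$. Hence there are chains of transversal links, of any length, from both $(I,\ul h)$ and $(J,\ul h')$. By Lemma~\ref{generic}(c), the generic sequences $\ul g_i$ have coefficients in $C$. So the images of $\ul g_i(A)$ in $V$ are polynomial functions of the image of $A$ in $k^M$, and general chains consist of transversal links. Theorem~\ref{meet}, applied in $S$, now gives a chain of transversal links with ideals
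$$(I,\ul h)=K_0,\ K_1,\ \dots,\ K_e=(J,\ul h').$$

We claim that for each $i$ there is an ideal $H_i\sim IS$ such that $K_i=H_i+(\ul z)$ for every sequence $\ul z=z_1,\dots,z_q$ in $K_i$ that spans $V$. It is enough to check this for one such sequence. Indeed, $H_i\subseteq(\int I)S$ by Theorem~\ref{JM}, so $H_i$ maps to zero in $V$. Any other such sequence is therefore obtained from $\ul z$, modulo $H_i$, by an invertible matrix.

For $i=0$ we take $H_0=IS$. Suppose that $H_{i-1}$ has been found. The sequence linking $K_{i-1}$ to $K_i$ can be ordered as $\ul z,\ul b$, where $\ul z$ has length $q$ and spans $V$. Since $K_{i-1}=H_{i-1}+(\ul z)$, we may subtract multiples of $\ul z$ from $\ul b$ and assume that $\ul b\subseteq H_{i-1}$. The ideal $H_{i-1}$ is CM of codimension $c$ and $K_{i-1}$ has codimension $c+q$, so $\ul z$ is regular on $S/H_{i-1}$. Set $H_i=(\ul b):H_{i-1}$. Lemma~\ref{deform}, with $\ul s=\ul z$, gives $H_i+(\ul z)=K_i$. This proves the claim.

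For $H=H_e$ we obtain $H+(\ul h')=(J,\ul h')$. Since $\ul h'\subseteq(\ul x)$, it follows that $H+(\ul x)=(J,\ul x)$. This ideal has codimension $c+s$, so $H$ is a deformation of $J$ with respect to $\ul x$. Also $IS$ is a deformation of $I$, and $IS\sim H$.

Finally, we specialize to $R$. By Lemma~\ref{deform}, chains from $I$ and $J$ lift to chains from $IS$ and $H$, and the sequences of these lifts stay regular when $\ul x$ is appended. By Lemma~\ref{open}, the same holds for general chains from $IS$ and from $H$. A second application of Theorem~\ref{meet} gives two such chains with a common end. By Lemma~\ref{deform}, their reductions modulo $\ul x$ are chains in $R$, from $I$ and from $J$, with a common end. Therefore $I\sim J$.
\end{proof}

Let $\mathcal L_c(R)$ denote the set of linkage classes of CM $R$-ideals of codimension $c$. Taking $\ul h=\ul h'$ in the theorem gives the following. The case $q=0$ says that linkage descends from $R[[\ul x]]$ to $R$.

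\begin{cor}\label{inject}
For every regular sequence $\ul h$ of length $q\ge0$ in $k[[\ul x]]$, the assignment $I\mapsto(I,\ul h)$ induces an injection
$$\mathcal L_c(R)\hookrightarrow\mathcal L_{c+q}(R[[\ul x]]).$$
\end{cor}

We can also classify the ideals obtained by moving the hyperplane.

\begin{cor}\label{graphs}
Let $I$ and $J$ be CM $R$-ideals of the same codimension, let $x$ be a variable, and let $a,b\in m$. Then $(I,x-a)\sim(J,x-b)$ in $R[[x]]$ if and only if $I\sim J$ and $a-b\in\int I$.
\end{cor}

\begin{proof}
Apply the $R$-automorphism $x\mapsto x+b$, and then Theorem~\ref{main}.
\end{proof}

Say that two complete local CM $k$-algebras $A$ and $B$ with residue field $k$ are {\em linked in $n$ variables} if they are isomorphic to quotients of $k[[y_1,\dots,y_n]]$ by ideals in the same linkage class.

\begin{cor}\label{embed}
If $A$ and $B$ are linked in some number of variables, then they are linked in $n$ variables for every
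$$n\ge n_0=\max\{\operatorname{edim}A,\ \operatorname{edim}B,\ \dim A+1\}.$$
\end{cor}

\begin{proof}
Adjoining a variable to both ideals passes from $n$ to $n+1$. Conversely, suppose that $A$ and $B$ are linked in $n>n_0$ variables. Then both defining ideals contain an element of order one. After a linear change of coordinates, the variable $x=y_n$ occurs in the linear part of both elements. By Weierstrass preparation, the ideals have the form $(I,x-a)$ and $(J,x-b)$, where $I$ and $J$ are ideals of $R=k[[y_1,\dots,y_{n-1}]]$ with $R/I\cong A$ and $R/J\cong B$. They have codimension $n-1-\dim A\ge1$, and $I\sim J$ by Corollary~\ref{graphs}.
\end{proof}

\begin{example}
In $R=k[[y_1,\dots,y_4]]$, the ideals $I=(y_1,y_2)^2+(y_3,y_4)^2$ and $J=m^2$ lie in different linkage classes, although $\int I=\int J=m^2$ (see \cite[2.11]{JM} and \cite[5.13]{SOL}). For every regular sequence $\ul h$ in $k[[\ul x]]$, the ideals $(I,\ul h)$ and $(J,\ul h)$ again have the same sum, by Theorem~\ref{JM}. By Corollary~\ref{inject}, they still lie in different classes.
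\end{example}

\begin{rem}
It is essential that the cancelled sequence involves new variables. Let $K$ be a non-licci CM $R$-ideal, and consider $I=(K,u)$ and $J=(K,u+v)$ in $R[[u,v]]$. The element $v$ is regular modulo both ideals, and $(I,v)=(J,v)$. Yet $\int I\ne\int J$ by Theorem~\ref{JM}, so $I$ and $J$ lie in different classes.
\end{rem}

\end{document}
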